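\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\pr}{\noindent{\bf Proof: }}
\newcommand{\bs}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{\bf A Short Proof of the Remez-Type Inequality for Discrete Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Remez inequality controls a real polynomial on the unit cube by its
values on a subset of positive measure. Yomdin proved that the measure
can be replaced with the metric span, which is defined by covering
numbers and is positive for many finite sets.

We give a short self-contained proof of this theorem. Its main step
assigns to each box of a randomly shifted grid a point where one
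auxiliary polynomial is smallest. It uses no multidimensional variations,
no count of connected components, and no B\'ezout theorem.
\end{abstract}

\section{Introduction}

A polynomial of given degree which is bounded on a set of positive length
in an interval cannot be too large on the rest of that interval. Remez
\cite{Rem} found the exact bound, and Yu.~Brudnyi and Ganzburg \cite{BG}
extended it to convex bodies. We need the case of the cube $Q=[0,1]^n$.
Throughout, $P$ is a real polynomial on $\R^n$ of degree at most $d$, where
$d\ge1$, and
$$V(P)=\{x\in Q:\ |P(x)|\le 1\}.$$
We write $\mu_n$ for Lebesgue measure and $T_d$ for the Chebyshev
polynomial of degree $d$.

\begin{theorem}[Remez, Brudnyi--Ganzburg]\label{BG}
If $\mu_n(V(P))\ge\omega>0$, then
\begin{equation}
\max_Q|P|\le R(\omega):=
T_d\left(\frac{1+(1-\omega)^{1/n}}{1-(1-\omega)^{1/n}}\right).
\end{equation}
\end{theorem}

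Many null sets, and many finite sets, also control polynomials in this
way; see \cite{BY} for examples. The quality of the control is measured as
follows.

\begin{definition}
The Remez $d$-span $R_d(Z)$ of a set $Z\subset Q$ is the supremum of
$\max_Q|P|$ over all $P$ of degree at most $d$ with $|P|\le1$ on $Z$.
\end{definition}

Yomdin \cite{Yom} estimated $R_d(Z)$ through the covering number
$M(\e,Z)$, the least number of translates of $[0,\e]^n$ that cover $Z$.
He compares this number with a polynomial $M_d(\e)$ in $1/\e$:
\begin{equation}\label{Md}
M_d(\e)=
\begin{cases}
d, & n=1,\\
(2d-1)^2+8d/\e, & n=2,\\
\sum_{i=0}^{n-1}C_i'(n)\,(2d)^{n-i}\e^{-i}, & n\ge3.
\end{cases}
\end{equation}
The factors $C_i'(n)$ are left unspecified in \cite{Yom}. We take
$C_i'(n)=2^i\binom ni$, the factors obtained later in
\cite[Theorem 1]{FY2}; they agree with the coefficient $8d$ in the plane.
The role of $M_d$ is explained by the next result.

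\begin{theorem}[Vitushkin's bound]\label{Vit}
For every $\e>0$,
\begin{equation}\label{vit}
M(\e,V(P))\le M_d(\e)+\mu_n(V(P))\,\e^{-n}.
\end{equation}
\end{theorem}

\begin{definition}
The metric $d$-span of $Z\subset Q$ is
$$\omega_d(Z)=\sup_{\e>0}\,\e^n\,[M(\e,Z)-M_d(\e)].$$
\end{definition}

Our subject is the main theorem of \cite{Yom}.

\begin{theorem}[Yomdin]\label{main}
Every $Z\subset Q$ with $\omega_d(Z)=\omega>0$ satisfies
$R_d(Z)\le R(\omega)$.
\end{theorem}

In \cite{Yom} this is deduced in a few lines from Theorems \ref{BG} and
\ref{Vit}, both of which are quoted. The difficulty lies in Theorem
\ref{Vit}, which comes from the theory of multidimensional variations
\cite{Iva,Vit}. The simplest earlier proof known to us is that of Friedland
and Yomdin \cite{FY1,FY2}. They divide $Q$ into $\e$-cubes. In each cube
that meets the boundary of the sub-level set they take a face of least
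dimension meeting it, and find there a whole connected component of a plane
section. The number of such components must then be bounded. To this end
they pass from components to critical points, perturb to make the critical
points non-degenerate, and apply B\'ezout's theorem. The slicing argument of
Zhang and Kileel \cite{ZK} for related covering bounds also counts
components, by the Petrovskii--Oleinik--Milnor--Thom theorem.

\medskip

The proof below never looks at the boundary or at the topology of $V(P)$.
We minimize one polynomial $F$, close to $P^2$ on $Q$, over each box of a
grid. For almost every position of the grid, {\it a box is determined by
its minimum point}, because the signs of the partial derivatives of $F$
there show on which side the box lies. Minimum points at grid vertices give
the volume term on average. The others are counted by counting monomials.
Degenerate critical points and unbounded boxes need no separate treatment.
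The resulting coefficient of $\e^{1-n}$ is $n(2d+1)$, against $2^nnd$ in
\eqref{Md} for $n\ge2$.

The ingredients have the following sources. Passing through the volume of
$V(P)$ is Yomdin's scheme, and critical points on the planes of a grid appear
in \cite{FY1,FY2}. Labelling a cell by a minimum point imitates the
classical count of the cells of a hyperplane arrangement by their lowest
vertices \cite[Section 6.1]{Mat}. The perturbation by a sum of powers, with
its finite count of critical points, is that of Hanzon and Jibetean
\cite{HJ}. Averaging over the shifts of a lattice goes back to Blichfeldt
\cite{Bli}. What we add is their combination in Theorem \ref{count}.

\medskip

Section 2 proves all three theorems above, without relying on any of the
cited works. Section 3 contains two examples and a remark on conventions.

\section{Proof of Theorem 1.3}

\subsection{Counting boxes via minimum points}

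Put $D=2d+1$, fix $\delta>0$, and let
$$F(x)=P(x)^2+\delta\,(x_1^{D+1}+\dots+x_n^{D+1}).$$
Since $D+1$ is even, $F\ge P^2$, and $F(x)\to\infty$ as $|x|\to\infty$.

\begin{lemma}\label{crit}
Let $I\subset\{1,\dots,n\}$, and fix the values of $x_j$ for $j\notin I$.
Then the system $\partial_iF(x)=0$, $i\in I$, has at most $D^{|I|}$
solutions.
\end{lemma}

\pr The $i$-th equation expresses $x_i^D$ as a constant multiple of
$P\,\partial_iP$, which has degree less than $D$. By induction on the
degree, every polynomial in the variables $x_i$, $i\in I$, therefore agrees
on the solution set with a linear combination of the $D^{|I|}$ monomials
whose exponents are all less than $D$. Polynomials take arbitrary values on
any finite set, so there cannot be $D^{|I|}+1$ solutions. \bs

\begin{theorem}\label{count}
For $V=V(P)$ and every $\e>0$,
\begin{equation}\label{new}
M(\e,V)\le\mu_n(V)\,\e^{-n}+\left(\frac1\e+2d+1\right)^n-\e^{-n}.
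\end{equation}
\end{theorem}

\pr Choose $t_1,\dots,t_n$ independently and uniformly in $[0,\e)$, and put
$G_j=(t_j+\e\mathbb Z)\cap[0,1]$. For $I\subset\{1,\dots,n\}$ let
$$S_I=\{x\in\R^n:\ \partial_iF(x)=0\ \text{ for } i\in I,\quad
x_j\in G_j\ \text{ for } j\notin I\}.$$
By Lemma \ref{crit}, $|S_I|\le D^{|I|}\prod_{j\notin I}|G_j|$. For $i\in I$
the finite set $S_I$ does not depend on $t_i$. Hence, with probability one,
\begin{equation}\label{gen}
x_i\notin G_i\quad\text{whenever } x\in S_I \text{ and } i\in I.
\end{equation}

The set $G_j$ cuts the whole line $\R$ into closed intervals, each of which
meets $[0,1]$ in length at most $\e$. Call a product
$B=B_1\times\dots\times B_n$ of such intervals a box; boxes may be
unbounded. Then $M(\e,V)$ is at most the number of boxes that meet $V$.

For each such box $B$ choose a point $x\in B$ minimizing $F$ on $B$, and let
$I=\{i:\partial_iF(x)=0\}$. By minimality, $x_j$ is the left endpoint of
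$B_j$ if $\partial_jF(x)>0$, and the right endpoint if $\partial_jF(x)<0$.
Thus $x\in S_I$. For $i\in I$, \eqref{gen} shows that $B_i$ is the only
interval containing $x_i$. So $x$ determines every factor of $B$, and
different boxes receive different points.

Since $B$ meets $V$, we have $P(x)^2\le F(x)\le1+n\delta$. If $I$ is empty,
$x$ is therefore a point of $G=G_1\times\dots\times G_n$ lying in
$W_\delta=\{y\in Q:P(y)^2\le1+n\delta\}$. Consequently, with probability
one,
$$M(\e,V)\le|G\cap W_\delta|
+\sum_{I\ne\emptyset}D^{|I|}\prod_{j\notin I}|G_j|.$$
The mean of $|G\cap W_\delta|$ is $\mu_n(W_\delta)\e^{-n}$, and the $|G_j|$
are independent with mean $1/\e$. Taking expectations gives
$$M(\e,V)\le\mu_n(W_\delta)\,\e^{-n}+(1/\e+D)^n-\e^{-n}.$$
As $\delta\downarrow0$ the sets $W_\delta$ decrease to $V$, and \eqref{new}
follows. \bs

\subsection{Matching the constants}

Inequality \eqref{new} already has the shape of Vitushkin's bound. A short
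computation gives the particular coefficients in \eqref{Md}.

\medskip

\noindent{\bf Proof of Theorem \ref{Vit}:} For $n=1$ we argue as in
\cite{Yom}. If $P$ is not constant, each of the closed intervals (possibly
points) forming $\{P^2\le1\}\subset\R$ accounts for at least two roots of
$P^2-1$, counted with multiplicity. So $V$ is a union of at most $d$
intervals, which is also true for constant $P$. An interval of length $l$
has covering number at most $1+l/\e$, and \eqref{vit} follows.

Let $n\ge2$ and $u=1/\e$. Put
$$(\alpha,\beta)=(0,\,u+1)\ \text{ if } u\le4,\qquad
(\alpha,\beta)=(u,\,u+2d+1)\ \text{ if } u>4.$$
Then $M(\e,V)\le\mu_n(V)u^n+\beta^n-\alpha^n$: in the first case cover all
of $Q$, and in the second use \eqref{new}. In both cases
$$\beta^2-\alpha^2\le(2d-1)^2+8du\le(2u+2d)^2-(2u)^2.$$
Indeed, the left inequality follows from $(u+1)^2\le1+6u$ when $u\le4$, and
amounts to $8d\le(4d-2)u$ when $u>4$. This settles $n=2$. For $n\ge3$ the
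function $s^{n/2}$ is increasing and convex on $[0,\infty)$, and
$\alpha\le2u$. Hence
$\beta^n-\alpha^n\le(2u+2d)^n-(2u)^n=M_d(\e)$. \bs

\subsection{From volume to the Chebyshev bound}

The next argument is classical (\cite{BG,Rem}; see also \cite{Boj}). We
include it to keep the proof self-contained.

\medskip

\noindent{\bf Proof of Theorem \ref{BG}:} Put $V=V(P)$ and
$a=(1-\omega)^{1/n}\in[0,1)$. By continuity it suffices to bound $|P(y)|$ at
an interior point $y$ of $Q$. For a unit vector $v$, let $\ell(v)$ be the
length of the segment from $y$ to $\partial Q$ in the direction $v$. For
some $v$, the part of this segment outside $V$ has length at most
$a\ell(v)$. Otherwise, since $r^{n-1}$ is non-decreasing, polar coordinates
at $y$ would give
$$\mu_n(Q\setminus V)>\int_{|v|=1}\int_0^{a\ell(v)}r^{n-1}\,dr\,dv
=a^n=1-\omega.$$
For this $v$ put $p(s)=P(y+s\ell(v)v)$. The compact set
$E=\{s\in[0,1]:|p(s)|\le1\}$ has measure at least $1-a>0$.

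The polynomial $T(s)=T_d\big(\frac{1+a-2s}{1-a}\big)$ satisfies
$T(s_k)=(-1)^k$ at certain points $a=s_0<\dots<s_d=1$. The function
$h(r)=\mu_1(E\cap[r,1])$ is $1$-Lipschitz and constant on the gaps of $E$,
so on $E$ it takes every value in $[0,1-a]$. Choose $r_k\in E$ with
$h(r_k)=1-s_k$. Then $0\le r_k\le s_k$ and $|r_j-r_k|\ge|s_j-s_k|$.
Lagrange's formula for $p$ at the nodes $r_k$, and for $T$ at the nodes
$s_k$, gives
$$|p(0)|\le\sum_{k=0}^d\prod_{j\ne k}\frac{r_j}{|r_j-r_k|}
\le\sum_{k=0}^d\prod_{j\ne k}\frac{s_j}{|s_j-s_k|}
=\sum_{k=0}^d(-1)^k\prod_{j\ne k}\frac{s_j}{s_j-s_k}=T(0).$$
Finally, $p(0)=P(y)$ and $T(0)=R(\omega)$. \bs

\noindent{\bf Proof of Theorem \ref{main}:} If $|P|\le1$ on $Z$, then
$Z\subset V(P)$. By Theorem \ref{Vit},
$\e^n[M(\e,Z)-M_d(\e)]\le\mu_n(V(P))$ for every $\e>0$. So
$\mu_n(V(P))\ge\omega$, and Theorem \ref{BG} gives
$\max_Q|P|\le R(\omega)$. \bs

\section{Some examples}

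The last deduction works for any function $M_d$ for which \eqref{vit} is
true. In particular, Theorem \ref{main} remains valid with
$(1/\e+2d+1)^n-\e^{-n}$ in place of $M_d(\e)$, and this version does not
need Section 2.2.

\medskip

\noindent{\bf Example 1.} Let $Z\subset Q$ consist of $N$ points at mutual
$l^\infty$ distances at least $\e_0$. Then $M(\e,Z)=N$ for $\e<\e_0$.
Letting $\e\uparrow\e_0$, we obtain $R_d(Z)\le R(\omega)$ with
$$\omega=N\e_0^n+1-\big(1+(2d+1)\e_0\big)^n,$$
provided this number is positive.

\medskip

\noindent{\bf Example 2.} Let $P=K\prod_{k=1}^d(x_1-k/d)$. The set $V(P)$
contains $d$ parallel sections of $Q$, so $M(\e,V(P))\ge d\,\e^{1-n}$ for
$\e<1/d$. Its volume tends to $0$ as $K\to\infty$. Hence the coefficient of
$\e^{1-n}$ in any bound of the form \eqref{vit} is at least $d$, and the
coefficient $n(2d+1)$ in \eqref{new} is within a factor $3n$ of the best
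possible.

\medskip

\noindent{\bf Remark.} We use a cube of volume one and covering cubes of
side $\e$, as in \cite{FY2}. Working in $[-1,1]^n$ with covering cubes of
side $2\e$ gives the same statement after rescaling. Covering subsets of
$[0,1]^n$ by $l^\infty$ balls of radius $\e$ can only decrease $M(\e,Z)$, so
Theorem \ref{main} holds with that convention too.

\end{document}
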